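\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bel}[1]{\be\label{#1}}
\newcommand{\re}[1]{Eq.~(\ref{#1})}
\newcommand{\vn}{\bm{n}}
\newcommand{\vm}{\bm{\mu}}
\newcommand{\va}{\bm{a}}

\begin{document}

\begin{center}
{\Large\bf Sharp constraints on first order phase transitions\\
in cold symmetric matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which first order phase transitions are possible in cold
isospin--symmetric matter without using a model for either phase. As
input we take the nuclear saturation point, perturbative QCD, the
lattice bound on pressure and a state of neutron star matter whose
proton fraction is unknown. Assuming stability, causality and isospin
symmetry, we derive conditions on the transition parameters which are
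both necessary and sufficient. They transfer information from neutron
stars to symmetric matter for an arbitrary symmetry energy. If the
stellar state is nonstrange and is given by the published medians for the
center of a $2.1\,M_\odot$ star, the dense phase of a transition at
$\mu_B=1.1$~GeV cannot exceed 4.33 times the saturation density, and this
value is attained. The ratio of coexisting densities stays below 5.6 up to
$\mu_B=3$~GeV, whereas the same nuclear and QCD input alone allows 13.5.
We discuss how these limits depend on the stellar state and on its
strangeness content.
\end{abstract}

\section{Introduction}

The equation of state (EOS) of cold strongly interacting matter is known
at two ends of the density scale. Symmetric nuclear matter saturates, with
zero pressure, at the density $\rho_0=0.16$~fm$^{-3}$ and the baryon chemical
potential $\mu_0=923$~MeV. At $\mu_B\gtrsim 3$~GeV the pressure is given by
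perturbative QCD (pQCD). Whether a first order phase transition lies
in between, and how strong it may be, remains an open question, since
the sign problem prevents direct lattice calculations.

Mishustin, Satarov, St\"ocker and Greiner~\cite{Mis02} approached this
question by comparing the curves $P(\mu_B)$ of several hadronic and quark
models. They found that the curves seldom cross, and that the crossings
which do exist lie above about $5\rho_0$. Such a survey cannot cover models which
are not on the list. Later work has replaced the models by inequalities.
Komoltsev and Kurkela~\cite{Kom22} showed how stability and causality
carry the pQCD results down in density. Fujimoto and Reddy~\cite{Fuj24}
applied this method to symmetric matter and combined it with Cohen's
inequality~\cite{Coh03}, which bounds $P(\mu_B)$ by the pressure at
nonzero isospin chemical potential. The latter is now known in the
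continuum limit of lattice QCD~\cite{Abb24}. Recently the method was
extended to adiabats~\cite{Gor26}, and Mroczek~\cite{Mro26} obtained an
inequality which must hold between any two states of different
temperature and composition. To our knowledge, Refs.~\cite{Fuj24,Abb24} give the
strongest model--independent limits on a transition in cold symmetric matter.

These limits make no use of neutron stars, which are our best source of
information at a few times $\rho_0$. Analyses of stellar
data~\cite{Bra23,Kom24,Cao26} constrain transitions in neutral matter in
$\beta$--equilibrium, but they do not determine its composition.
The composition is needed to apply the inequality of Ref.~\cite{Mro26}, and
in Ref.~\cite{Fuj24} it was named as the obstacle to connecting the
two kinds of matter. Existing conversions rely on an expansion in the
isospin asymmetry with a parametrized symmetry energy~\cite{Yao24}.
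Within the parabolic approximation it was noticed that the contribution of this energy to
the stellar EOS is nearly universal at small proton fractions~\cite{Bla16}. However, such
expansions are not justified in the presence of a phase transition.

In this paper we remove the obstacle in three steps. First, we prove that the
pairwise inequalities of Ref.~\cite{Mro26} are also sufficient: any
finite set of states which obeys them belongs to one stable and causal
EOS. Second, we show that isospin symmetry and neutrality confine the unknown stellar
composition to an explicit interval. This leads to our main result,
\re{main}, a necessary and sufficient condition for a transition with given
parameters in symmetric matter. Finally, we eliminate the composition
and obtain explicit limits on the pressure and the coexisting densities,
which go beyond those following from pQCD and the lattice bound.

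The paper is arranged as follows. Section~2 treats a general EOS with
several conserved charges. In Sect.~3 we apply it to symmetric and stellar
matter and compare the resulting limits with the earlier ones. Our
conclusions are collected in Sect.~4.

\section{Matter with several conserved charges}

\subsection{Stability and causality}

Let $\vn$ be the vector of conserved charge densities and $\epsilon(\vn)$
the energy density of the ground state. We call an EOS {\it admissible}
if $\epsilon$ is finite and has the following properties:
\begin{enumerate}
\item[(i)] $\epsilon(0)=0$ and $\epsilon(-\vn)=\epsilon(\vn)$;
\item[(ii)] $\epsilon(\vn)$ is convex;
\item[(iii)] for every $\vn$, the function $\epsilon(\sqrt{u}\,\vn)$ is concave in
$u\ge0$.
\end{enumerate}
The first property expresses the normalization to the vacuum and charge
conjugation, and the second is thermodynamic stability. The third is
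causality. Indeed, for $f(\lambda)=\epsilon(\lambda\vn)$ the pressure
equals $\lambda f'-f$, so that the sound velocity at fixed composition is given by
$c_s^2=\lambda f''/f'$. The condition $c_s\le1$ means that $f'/\lambda$ does
not increase, i.e. that $f$ is concave in $\lambda^2$. Below we do not
require $\epsilon$ to be smooth.

Pressure as a function of the chemical potentials $\vm$ is
\bel{pres}
P(\vm)=\sup_{\vn}\,[\,\vm\cdot\vn-\epsilon(\vn)\,]\,.
\ee
The triple $(\vn,\vm,P)$ is an {\it equilibrium state} if $P=P(\vm)$ and the supremum is
reached at $\vn$. Its enthalpy density is $w=\vm\cdot\vn=\epsilon+P$.
A first order transition occurs when two equilibrium states with different
densities have the same $\vm$ and $P$, in agreement with the Gibbs rules.

\subsection{The causal lower bound}

Consider an equilibrium state $(\vn_i,\vm_i,P_i)$ with $w_i>0$ and energy
density $\epsilon_i$. By \re{pres} and by property (iii) there is a number
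$s$ such that, for all $\lambda\ge0$,
\be
\epsilon_i+w_i(\lambda-1)\le\epsilon(\lambda\vn_i)\le
\epsilon_i+s\,(\lambda^2-1)\,.
\ee
The two outer expressions coincide at $\lambda=1$, hence their slopes
coincide there too, and $s=w_i/2$. By (i) the upper estimate holds also for
$\lambda<0$. Inserting the trial density $\lambda\vn_i$ with
$\lambda=\vn_i\cdot\vm/w_i$ into \re{pres}, we get for all $\vm$
\bel{low}
P(\vm)\ge\Pi_i(\vm)\equiv P_i+\frac{(\vn_i\cdot\vm)^2-w_i^2}{2w_i}\,.
\ee
This is the inequality of Ref.~\cite{Mro26}, rederived here without
differentiability assumptions. For one charge it reduces to the
bound of Ref.~\cite{Kom22}.

\subsection{The minimal equation of state}\label{sec:min}

It was noted in Ref.~\cite{Mro26} that \re{low} cannot be improved if only
one state is known. With several states one might expect further restrictions,
because phases of different composition form mixed phases, and these
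must be causal as well. We now show that no such restrictions exist.

{\it Finitely many triples $(\vn_i,\vm_i,P_i)$ with $w_i=\vn_i\cdot\vm_i>0$ are
equilibrium states of one admissible EOS if and only if}
\bel{pair}
0\le P_i\le w_i/2\,,\qquad \Pi_i(\vm_j)\le P_j\qquad
\mbox{\it for all }\ i,j\,.
\ee

Necessity follows from \re{low}, taken at $\vm_j$ and at $\vm=0$, together
with $P(\vm)\ge P(0)=0$. To prove sufficiency we take the maximum of the
lower bounds, a standard device in the interpolation of convex
functions (see, e.g., Ref.~\cite{Tay17}). The point to be checked is causality. Consider
\bel{fmax}
F(\vm)=\max_{0\le k\le K}\left[\frac{(\va_k\cdot\vm)^2}{2}-b_k\right],\qquad
\epsilon_F(\vn)=\max_{\vm}\,[\,\vn\cdot\vm-F(\vm)\,]\,,
\ee
where $\va_0=0$, $b_0=0$, all $b_k\ge0$, and the vectors $\va_k$ span the
space of densities. The function $F$ is convex, even and nonnegative,
vanishes at the origin and grows quadratically. Therefore $\epsilon_F$ is
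finite and obeys (i) and (ii). By Legendre duality its pressure is $F$.

To verify (iii), fix $\vn$ and let $\vm$ be a point where the second maximum in
\re{fmax} is reached. Then $\vn$ is a subgradient of $F$ at $\vm$. Any
subgradient of a maximum of finitely many smooth convex functions is a
weighted mean of the gradients of those functions which attain the
maximum~\cite{Hir01}. Thus
\be
\vn=\sum_k\theta_k t_k\va_k\,,\qquad t_k=\va_k\cdot\vm\,,\qquad
\theta_k\ge0\,,\qquad\sum_k\theta_k=1\,,
\ee
where $\theta_k>0$ only if $t_k^2/2-b_k=F(\vm)$. Put
$w=\sum_k\theta_kt_k^2=\vn\cdot\vm$ and $b=\sum_k\theta_kb_k$. Then
$F(\vm)=w/2-b$ and $\epsilon_F(\vn)=w/2+b$. For any $\vm'$ and $\lambda$ the
inequality $y^2/2\ge\lambda t_ky-\lambda^2t_k^2/2$ gives
\be
F(\vm')\ge\sum_k\theta_k\left[\frac{(\va_k\cdot\vm')^2}{2}-b_k\right]
\ge\lambda\,\vn\cdot\vm'-\frac{\lambda^2w}{2}-b\,.
\ee
Consequently,
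\bel{tang}
\epsilon_F(\lambda\vn)\le\lambda^2w/2+b\,,\qquad
\mbox{with equality at }\lambda=1\,.
\ee
Applied to the density $\sqrt{u_0}\,\vn$, this shows that
$\epsilon_F(\sqrt{u}\,\vn)$ is touched from above by a linear function of $u$
at every $u_0>0$. Being a continuous lower envelope of linear functions, it is concave.
Hence $\epsilon_F$ is admissible.

Now suppose that \re{pair} holds and choose $\va_i=\vn_i/\sqrt{w_i}$,
$b_i=w_i/2-P_i\ge0$. Then
\bel{pmin}
F(\vm)=\max\,\{0,\Pi_1(\vm),\Pi_2(\vm),\ldots\}\,.
\ee
According to \re{pair}, $F(\vm_j)=\Pi_j(\vm_j)=P_j$. The gradient of $\Pi_j$
at $\vm_j$ is $\vn_j$, so $\vn_j$ is a subgradient of $F$ at this point. This means
that the $j$th triple is an equilibrium state of $\epsilon_F$.
If the $\vn_i$ do not span the whole space, we supply the missing vectors
$\va_k$, with $b_k$ so large that they do not contribute at any $\vm_j$.
This completes the proof.

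Note that, by \re{low}, no admissible EOS containing the given states has a
pressure below (\ref{pmin}). The function (\ref{pmin}) also inherits any linear
symmetry of the set of states.

\section{Phase transitions in symmetric matter}

\subsection{The neutron star reference state}\label{sec:ref}

As in Ref.~\cite{Mis02}, we begin with nonstrange matter. Strangeness is
discussed in Sect.~\ref{sec:str}. We use the densities
$\vn=(\rho_n,\rho_p)=(\rho_B-\rho_Q,\rho_Q)$, where $\rho_Q$ is the electric charge
density of strongly interacting matter, and the conjugate potentials $(\mu_n,\mu_p)$.%
\footnote{These are linear combinations of the $u$ and $d$ quark densities.
The notation does not imply that the matter consists of nucleons.}
Electromagnetic interactions and the $u$--$d$ mass difference are
neglected, so that
\bel{iso}
\epsilon(\rho_n,\rho_p)=\epsilon(\rho_p,\rho_n)\,.
\ee
Symmetric matter has $\rho_n=\rho_p$ and the pressure
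$P_s(\mu_B)=P(\mu_B,\mu_B)$.

Stellar matter contains also free electrons, taken to be massless, and muons,
with a common chemical potential $\mu_e$. Their net density and pressure are
\bel{lep}
q(\mu_e)=\frac{\mu_e^3+(\mu_e^2-m_\mu^2)^{3/2}\,\Theta(\mu_e-m_\mu)}{3\pi^2}\,,
\qquad p(\mu_e)=\int_0^{\mu_e}q(y)\,dy\,,
\ee
with $q(-\mu_e)=-q(\mu_e)$. Suppose that we know the baryon chemical potential
$\mu_r$, the baryon density $\rho_r$ and the total pressure $P_r$ of one state of neutral
matter in $\beta$--equilibrium. We assume that this reference state is in bulk
equilibrium, either as a single phase or as a Gibbs mixture.%
\footnote{A phase which survives only because Coulomb and surface energies
suppress a mixed phase should not be used as the reference state.}
Its strongly interacting component is then the equilibrium state
\bel{star}
\vn=(\rho_r-q,\,q)\,,\qquad\vm=(\mu_r,\,\mu_r-\mu_e)\,,\qquad
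\bar P=P_r-p(\mu_e)\,,
\ee
where $\mu_e$ is unknown. It is convenient to introduce the mean
chemical potential $\bar\mu$ and the enthalpy per baryon $h$ of this
component,
\bel{muh}
\bar\mu=\mu_r-\frac{\mu_e}{2}\,,\qquad h=\mu_r-\frac{\mu_e\,q(\mu_e)}{\rho_r}\,.
\ee

By \re{iso}, the mirror state $(\vn',\vm',\bar P)$ with $n$ and $p$
interchanged is also in equilibrium. Using each of the two densities as a trial density
for the other state in \re{pres}, and adding the results, we find
\bel{mono}
0\le(\vn-\vn')\cdot(\vm-\vm')=2\mu_e\,(\rho_r-2q)\,.
\ee
Negative $\mu_e$ would give negative $q$ and violate this inequality. For
positive $\mu_e$ it requires $q\le\rho_r/2$. Therefore
\bel{rang}
0\le\mu_e\le\mu_e^*\,,\qquad\mbox{where}\quad q(\mu_e^*)=\rho_r/2\,.
\ee
This is the familiar limit $1/2$ on the proton fraction, which is thus valid
in any phase. Its use lies in the fact that $\mu_e^*$ is fixed by $\rho_r$ alone.
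In the interval (\ref{rang}) one has
\bel{ord}
\mu_*\equiv\mu_r-\mu_e^*/2\le\bar\mu\le h\le\mu_r\,.
\ee
Below we consider reference states with $\mu_*>\mu_0$.

\subsection{Conditions for a phase transition}

Two states $(\mu_B,\rho_B,P)$ of symmetric matter are known: the saturation point
$(\mu_0,\rho_0,0)$ and a pQCD point $(\mu_H,\rho_H,P_H)$. We ask whether two
more states, $(\mu_c,\rho_B^{(1)},P_c)$ and $(\mu_c,\rho_B^{(2)},P_c)$ with
$\mu_0<\mu_c<\mu_H$ and $0<\rho_B^{(1)}<\rho_B^{(2)}$, can be added. In other words,
we look for a transition at $(\mu_c,P_c)$ whose coexistence region contains the interval between
$\rho_B^{(1)}$ and $\rho_B^{(2)}$. To each of these four states, labeled
$j=0,H,1,2$, and to the reference state we assign the curves
\bel{curv}
L_j(\mu)=P_j+\frac{\rho_j}{2\mu_j}\,(\mu^2-\mu_j^2)\,,\qquad
\bar L(\mu)=\bar P+\frac{\rho_r}{2h}\,(\mu^2-h^2)\,.
\ee
Let $M(\mu)=\max\{L_0,L_H,L_1,L_2,\bar L\}$. Our main result reads as follows.

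{\it An admissible EOS with the symmetry (\ref{iso}) which contains the
saturation point, the pQCD point, the stellar reference state and the given
transition exists if and only if, for some $\mu_e$ in the
interval (\ref{rang}),}
\bel{main}
M(\mu_0)\le0\,,\qquad M(\mu_c)\le P_c\,,\qquad M(\mu_H)\le P_H\,,\qquad
M(\bar\mu)\le\bar P\,.
\ee
{\it An upper bound $P_s(\mu)\le U(\mu)$ with $U\ge0$ can be satisfied in addition if
and only if $\mu_e$ can be chosen so that also $M(\mu)\le U(\mu)$.}

The lattice bound~\cite{Coh03,Fuj24,Abb24} has this form, with
$U(\mu)=P_I(2\mu/3)$, where $P_I$ is the pressure as a function of the isospin
chemical potential at $\mu_B=0$.

To prove the statement we fix $\mu_e$ and apply \re{pair} to six states:
the four symmetric ones, the state (\ref{star}) and its mirror image. For
a symmetric state $\vn_j=(\rho_j/2,\rho_j/2)$, and therefore
\be
\Pi_j(\mu_n,\mu_p)=L_j\!\left(\frac{\mu_n+\mu_p}{2}\right).
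\ee
For the state (\ref{star}) and for its mirror image $w=\rho_rh$, so that
$\Pi(\mu,\mu)=\bar L(\mu)$. The pairs which involve a symmetric state thus give
\bel{list}
L_i(\mu_j)\le P_j\,,\qquad L_j(\bar\mu)\le\bar P\,,\qquad
\bar L(\mu_j)\le P_j\,.
\ee
Since $\bar L(\bar\mu)\le\bar P$ by \re{ord}, these inequalities are
equivalent to \re{main}. Together with \re{rang} this proves necessity.

For sufficiency it remains to check the other conditions in \re{pair}.
The pair formed by the state (\ref{star}) and its mirror image requires
$|\vn'\cdot\vm|\le w$. This is true because
$w-\vn'\cdot\vm=\mu_e(\rho_r-2q)\ge0$ and $w+\vn'\cdot\vm=2\rho_r\bar\mu>0$.
All the pressures are nonnegative, since each of them is at least the value of $L_0$ at some
$\mu\ge\mu_0$. Each of the five curves is nonpositive at $\mu_0$ and hence at
$\mu=0$, which is the condition $P_i\le w_i/2$.

Section~\ref{sec:min} now provides an admissible EOS. It obeys \re{iso}, because the set of six
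states is mirror symmetric.%
\footnote{At $\mu_e=\mu_e^*$ all six density vectors are parallel. In this case we
add a vector $\va\propto(1,-1)$, which preserves the symmetry and does not change $P_s$.}
For this EOS $P_s=\max\{0,M\}$, while by \re{low} any other EOS with the same
$\mu_e$ has $P_s\ge\max\{0,M\}$. This proves the assertion about $U$ as well.

In the $\mu_B^2$--$P$ plane \re{main} says that none of five straight lines passes above any
of four points. A symmetric state supplies a point and a line through it. The
stellar state supplies a point and a line which, in general, passes below it. The gap
between the two is the price of not knowing the symmetry energy.
More stellar states can be included in the same way, each with its own
$\mu_e$, by adding the inequalities (\ref{pair}) between them.

\subsection{Limits on pressure and density}

Let us now eliminate $\mu_e$. The function $q$ is convex for $\mu_e\ge0$ and
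vanishes at zero, so $p\le\mu_eq/2$. Using also $h\le\mu_r$, we obtain from
Eqs.~(\ref{low}) and (\ref{curv})
\bel{lr}
\begin{split}
P_s(\mu)\ge\bar L(\mu)&=P_r-\frac{\rho_r\mu_r}{2}
+\left(\frac{\mu_eq}{2}-p\right)+\frac{\rho_r\mu^2}{2h}\\
&\ge L_r(\mu)\equiv P_r+\frac{\rho_r}{2\mu_r}\,(\mu^2-\mu_r^2)\,.
\end{split}
\ee
On the other hand, $(\bar\mu,\bar\mu)$ is the midpoint of $\vm$ and $\vm'$.
Convexity of the pressure then gives $P_s(\bar\mu)\le\bar P\le P_r$. As $P_s$ does not
decrease at $\mu\ge0$, we arrive at
\bel{corr}
P_s\!\left(\mu_r-\mu_e^*/2\right)\le P_r\le P_s(\mu_r)\,.
\ee
The right inequality expresses the known fact that neutrality costs
pressure (see, e.g., Ref.~\cite{Alf02}). The left one closes the window from the other side.
At equal pressure, the chemical potential of symmetric matter
can be lower than that of stellar matter by at most
$\mu_e^*/2<132\,(\rho_r/\rho_0)^{1/3}$~MeV, whatever the symmetry energy.

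A limit on the density is obtained by noting that the two sides of the
window cannot be reached at the same $\mu_e$. Take any symmetric
state $(\mu,\rho_B,P)$ and add the last two inequalities in \re{list}. All the
pressures cancel, and
\bel{cyc}
\frac{\rho_B}{\mu}\,(\bar\mu^2-\mu^2)\le\frac{\rho_r}{h}\,(h^2-\mu^2)\,.
\ee
Hence any transition with $\mu_c<\mu_*$ obeys
\bel{gmax}
\rho_B^{(2)}\le\max_{0\le\mu_e\le\mu_e^*}G(\mu_e)\,,\qquad
G=\rho_r\,\mu_c\,\frac{h-\mu_c^2/h}{\bar\mu^2-\mu_c^2}\,.
\ee
The same bound holds for any symmetric state at this chemical potential.
The maximum is easy to locate. The function $h(\mu_e)$ is concave, and
$h-\mu_c^2/h$ is increasing and concave in $h$. Thus $G$ is the ratio of a positive
concave function of $\mu_e$ to a positive convex one, and any local maximum
of it is global.

For larger $\mu_c$ we use the conditions $L_1(\mu_0)\le0$ and
$L_2(\mu_H)\le P_H$, which give~\cite{Kom22}
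\bel{chord}
\rho_B^{(1)}\ge\frac{2\mu_cP_c}{\mu_c^2-\mu_0^2}\,,\qquad
\rho_B^{(2)}\le\frac{2\mu_c\,(P_H-P_c)}{\mu_H^2-\mu_c^2}\,.
\ee
Both limits become tighter as $P_c$ grows. The stellar state now enters through
\bel{pc}
P_c\ge\max\{L_0(\mu_c),\,L_r(\mu_c),\,L_H(\mu_c)\}\,.
\ee
The density ratio is therefore restricted by
\bel{rat}
\frac{\rho_B^{(2)}}{\rho_B^{(1)}}\le R\equiv
\frac{P_H-P_c}{\mu_H^2-\mu_c^2}\;\frac{\mu_c^2-\mu_0^2}{P_c}\,,
\ee
where $P_c$ may be replaced by the right hand side of \re{pc}.

\subsection{Matter with strangeness}\label{sec:str}

Now let the reference state contain strange quarks with a net density
$0\le n_s\le\rho_r$. The quark chemical potentials are
$\mu_u=(\mu_r-2\mu_e)/3$ and $\mu_d=\mu_s=(\mu_r+\mu_e)/3$. Interchanging $u$ and
$d$ as in \re{mono}, we get $\mu_e(\rho_r-2q-n_s)\ge0$. This again implies
\re{rang}. The enthalpy per baryon is still given by \re{muh}. Two
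situations should be distinguished.

If the symmetric matter is kept nonstrange, its states still have
$\vn_j\cdot\vm=\rho_j\bar\mu$. The inequalities $L_j(\bar\mu)\le\bar P$ and the
left side of \re{corr} remain valid, but the curve $\bar L$ is lost. Instead of \re{gmax}
one has, for $\mu_c<\mu_*$,
\be
\rho_B^{(2)}\le\max_{0\le\mu_e\le\mu_e^*}
\frac{2\mu_c\,(\bar P-P_c)}{\bar\mu^2-\mu_c^2}\,.
\ee

If the symmetric matter is taken at $\mu_u=\mu_d=\mu_s=\mu_B/3$, with its
own strange quark density also between $0$ and $\rho_j$, its charge density lies between
$0$ and $\rho_j/2$. Then $\vn_j\cdot\vm\ge\rho_j\bar\mu$, and
$L_j(\bar\mu)\le\bar P$ follows as before. The bound $P_s\ge\bar L$ holds
too, because at equal quark chemical potentials only the baryon density of the
reference state enters \re{low}. In this case all the necessary conditions
(\ref{main})--(\ref{rat}) are unchanged, provided that a three--flavor
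pQCD point is used.

\subsection{Comparison with earlier constraints}

To compare on equal terms we take the central two--flavor pQCD point of
Ref.~\cite{Fuj24}: $\mu_H=3$~GeV, $\rho_H=43.86\rho_0$, $P_H=4982$~MeV/fm$^3$.
Two reference states, both assumed to be nonstrange, are listed in Table~\ref{tab1}. State~A is formed from
the median central values for a $2.1\,M_\odot$ star in Table~II of
Ref.~\cite{Bra24} (the data set without PSR~J0952--0607), where
$\epsilon=729$~MeV/fm$^3$ and $\mu_r=(\epsilon+P_r)/\rho_r$. State~B is the center of
a $2.06\,M_\odot$ star of radius 13.6~km for the stiff EOS~I of
Ref.~\cite{Kur14}. This radius is above the 95\% interval for a $2.1\,M_\odot$ star in
Ref.~\cite{Bra24}. The numbers below are direct evaluations of the above formulas for
these two states and are not credible intervals.

\begin{table}[h]
\caption{Reference states of neutron star matter.}
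\label{tab1}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline\hline
&$\mu_r$, GeV&$\rho_r/\rho_0$&$P_r$, MeV/fm$^3$&$\mu_e^*$, MeV&$\mu_*$, GeV\\
\hline
A~\cite{Bra24}&1.470&4.1&235&342&1.299\\
B~\cite{Kur14}&1.271&2.5&96.2&293&1.125\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

With $x=(\mu/{\rm GeV})^2$ and pressures in MeV/fm$^3$, the relevant
curves are
\be
\begin{aligned}
L_0&=86.7\,x-73.8\,,&\qquad L_H&=1169.6\,x-5544.4\,,\\
L_r^{\rm A}&=223.1\,x-247.2\,,& L_r^{\rm B}&=157.4\,x-158.0\,.
\end{aligned}
\ee
The ideal gas of massless $u,d$ quarks has the pressure
$\mu^4/162\pi^2=\kappa x^2$ with $\kappa=81.4$.

Table~\ref{tab2} shows upper limits on the density of the dense phase.
The pQCD column is \re{chord} with $P_c=L_0(\mu_c)$. The lattice limit of
Ref.~\cite{Fuj24} is the minimum over $\mu>\mu_c$ of
$2\mu_c[P_I(2\mu/3)-L_0(\mu_c)]/(\mu^2-\mu_c^2)$. There it is found that $P_I$
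exceeds the ideal gas pressure. We therefore replace $P_I$ by $\kappa x^2$,
which can only lower this limit. The minimum is then reached at
$x=x_c+\sqrt{x_c^2-L_0(\mu_c)/\kappa}$. The resulting column is a floor,
and the actual lattice limit lies above it. One can see that \re{gmax} is
stronger even than this floor, for state~A at all listed values of $\mu_c$ and
for state~B up to 1.1~GeV. Note that \re{gmax} does not involve the pQCD point.

\begin{table}[h]
\caption{Upper limits on $\rho_B^{(2)}/\rho_0$. The maximizing values of
$\mu_e$ in MeV are given in parentheses.}
\label{tab2}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
$\mu_c$, GeV&pQCD&lattice (floor)&\re{gmax}, A&\re{gmax}, B\\
\hline
1.00&7.76&3.90&3.66 (252)&2.97 (218)\\
1.05&8.24&4.44&3.96 (252)&3.53 (223)\\
1.10&8.74&5.04&4.33 (252)&4.95 (240)\\
1.20&9.78&6.45&5.52 (259)&---\\
\hline\hline
\end{tabular}
\end{center}
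\end{table}

The sufficiency of \re{main} allows us to check whether such a limit is
attained. Take state~A, $\mu_c=1.1$~GeV and $\mu_e=250$~MeV. Then
$q=0.120$~fm$^{-3}$, $\bar\mu=1.345$~GeV, $h=1.424$~GeV and
$\bar P=228.2$~MeV/fm$^3$. Choose $P_c=\bar L(\mu_c)=39.7$~MeV/fm$^3$,
$\rho_B^{(2)}=G=4.33\rho_0$, and $\rho_B^{(1)}=1.52\rho_0$ from the equality in
\re{chord}. This gives
\be
\bar L=230.3\,x-238.9\,,\qquad L_1=110.9\,x-94.5\,,\qquad
L_2=314.7\,x-341.1\,.
\ee
Neither these lines nor $L_0$ and $L_H$ pass above the points
$(x,P)=(0.852,0)$, $(1.21,39.7)$, $(1.809,228.2)$ and $(9,4982)$.%
\footnote{The lines $L_0$, $L_1$ pass through the first point, $L_1$, $L_2$, $\bar L$
through the second, $L_2$ through the third and $L_H$ through the fourth. These
equalities are exact by construction.}
All five lines also stay below $\kappa x^2$. Hence this transition is realized by an
admissible EOS, and no argument based on the same input can lower the entry 4.33.

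Table~\ref{tab3} shows lower limits on the pressure and on the density at
which a transition can begin. Without the stellar state these limits are set by
the EOS $P_s=\max\{0,L_0,L_H\}$. It has the smallest pressure compatible with the
saturation and pQCD points, so the lattice bound cannot exclude it without
contradicting these points. At $\mu_c\ge1.4$~GeV state~A roughly doubles both limits.

\begin{table}[h]
\caption{Lower limits on $P_c$ (in MeV/fm$^3$) and $\rho_B^{(1)}$ from
Eqs.~(\ref{chord})--(\ref{pc}).}
\label{tab3}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline\hline
&\multicolumn{2}{c|}{no stellar state}&\multicolumn{2}{c|}{A}&\multicolumn{2}{c|}{B}\\
\cline{2-7}
$\mu_c$, GeV&$P_c$&$\rho_B^{(1)}/\rho_0$&$P_c$&$\rho_B^{(1)}/\rho_0$&$P_c$&$\rho_B^{(1)}/\rho_0$\\
\hline
1.2&51&1.3&74&1.9&69&1.7\\
1.4&96&1.5&190&3.0&150&2.4\\
1.6&148&1.7&324&3.8&245&2.9\\
2.0&273&2.2&645&5.1&471&3.7\\
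\hline\hline
\end{tabular}
\end{center}
\end{table}

The same minimal EOS has a transition at $\mu_c=2.25$~GeV with the density
ratio $\rho_H\mu_0/\rho_0\mu_H=13.5$, which is therefore allowed by the earlier
constraints. With state~A we find instead
\bel{glob}
\rho_B^{(2)}/\rho_B^{(1)}<5.6\qquad\mbox{for all }\ \mu_0<\mu_c<\mu_H\,.
\ee
To see this, consider three intervals of $\mu_c$. The first inequality in \re{list}, added
to the one with $i$ and $j$ interchanged, shows that $\rho_B/\mu_B$ does not decrease
with $\mu_B$. For $\mu_c\le1.2$~GeV Table~\ref{tab2} then gives the ratio at
most $5.52\times0.923/1.2<4.3$. Between 1.2~GeV and the crossing of $L_r$ with
$L_H$ at 2.37~GeV we put $P_c=L_r(\mu_c)$ in \re{rat}. Each of the two factors of $R$ is
then a positive constant plus the reciprocal of a positive linear function of $x$.
Such functions are logarithmically convex, so $R$ is largest at an end of the interval.
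The end values are 5.15 and 5.54. Above 2.37~GeV we put $P_c=L_H(\mu_c)$, and $R$ decreases.

The bound (\ref{glob}) is close to the best possible, since
$P_s=\max\{0,L_0,L_r,L_H\}$ satisfies \re{main} with $\mu_e=0$ and has a
transition with the ratio 5.24. For state~B, $R$ increases along $L_0$ up to 7.32 at the crossing with
$L_r$, and equals 7.70 at the crossing of $L_r$ with $L_H$. By the same argument the
ratio does not exceed 7.7.

Finally, we return to the bag model with $B^{1/4}=200$~MeV. In
Ref.~\cite{Mis02} it gave either no transition or one at a very high
density, depending on the hadronic model. Its pressure $\kappa x^2-208$ is positive and reaches
$L_r^{\rm A}$ only at $\mu_B\ge1.60$~GeV. Thus, given state~A, this quark phase
cannot appear below $8.3\rho_0$ for any hadronic phase at all.
State~B gives $6.7\rho_0$, and the saturation point alone gives $5.4\rho_0$.

\section{Conclusions and outlook}

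We have replaced the comparison of individual hadronic and quark models by a
criterion which covers all stable and causal equations of state.
A first order transition in cold symmetric matter is compatible with the
saturation point, pQCD and a given nonstrange state of neutron star matter precisely when
\re{main} holds for some electron chemical potential in the interval
(\ref{rang}). The lattice bound is included through one more inequality.
No assumption about the symmetry energy is needed, because neutrality and isospin
symmetry limit the lepton Fermi energy.

The resulting limits improve on those from pQCD and lattice QCD. For the median
state in a $2.1\,M_\odot$ star, a transition at $\mu_B\le1.2$~GeV, the range where the
Nambu--Jona-Lasinio model puts the chiral transition~\cite{Mis02}, must end below
$5.6\rho_0$. A transition at $\mu_B\ge1.4$~GeV cannot begin below $3\rho_0$.
The largest possible ratio of coexisting densities falls from 13.5 to a
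value between 5.2 and 5.6.

These numbers depend on the reference state, as the comparison of states~A
and~B shows. In particular, \re{gmax} gives no restriction above $\mu_*$,
which lies 150--170~MeV below the stellar chemical potential in our examples.
The completeness of \re{main} refers to the stated input. Additional
states, for instance from chiral effective field theory, or a measured proton
fraction, can tighten the limits further. Our results neither require a
first order transition nor exclude it.

A natural next step is to apply \re{main} to every member of an ensemble of
stellar equations of state, together with the recent four--loop pQCD
pressure~\cite{Abr26}. This would turn the conditional limits obtained here into
probability statements about the transitions sought in heavy--ion collisions.

\end{document}
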